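\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Prescribed hysteresis and multistability in nearly Taylor-Green dynamos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that incompressible magnetohydrodynamics in a periodic box can have any number of coexisting weak-field and strong-field dynamo branches, at any magnetic Prandtl number. The force is steady and differs from a Taylor-Green force of large wavenumber by an arbitrarily small relative amount. The ratio of magnetic to kinetic energy is arbitrarily small on the weak branches and arbitrarily large on the strong ones. All the branches can coexist with a stable fluid state over an arbitrarily wide range of forcing amplitudes. More generally, the branches can be made to follow the rising parts of any prescribed curve in the bifurcation diagram. Each branch traps, for all time, every Leray-Hopf solution starting in an open set of finite-energy data. No truncation, symmetry restriction or closure hypothesis is used.
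\end{abstract}

\maketitle

\section{Introduction}

The magnetic fields of planets and stars are maintained by the motion of conducting fluids~\cite{Moffatt}. Linear theory decides whether a small seed field grows. It does not decide which finite fields can be sustained, because the Lorentz force changes the flow. A dynamo is subcritical if it operates where the field-free fluid state is stable. In rotating convection a weak-field branch may also coexist with a strong-field branch~\cite{CS,PHRoberts}, as spherical simulations have confirmed~\cite{Dormy}.

Similar behaviour appears without rotation or convection under Taylor-Green (TG) forcing. Ponty {\it et al.}~\cite{Ponty} and Krstulovic {\it et al.}~\cite{Krstulovic} found subcritical transitions numerically. Yadav, Verma and Wahi~\cite{YVW} simulated the TG dynamo at magnetic Prandtl number $Pm=0.5$ and observed two subcritical branches, one weak and one strong, as well as quasiperiodic and chaotic states. Verma and Yadav~\cite{VY} mapped the basins in a hysteresis band whose width is about four percent of the forcing amplitude. They also built three-mode models that become subcritical as $Pm$ decreases.

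Analytical work has largely relied on scale separation~\cite{GORoberts}. Gilbert and Sulem~\cite{GS} derived asymptotic equations with a quenched $\alpha$-effect, and Seshasayanan and Gallet~\cite{SG} obtained asymptotic strong-field solutions with rotation. Hysteresis is also known in mean-field models with field-dependent transport coefficients~\cite{KO}. On the mathematical side, G\'erard-Varet~\cite{GV} analysed oscillating solutions and the weakly nonlinear $\alpha$-effect. Bouya~\cite{Bouya} and Navarro-Fern\'andez and Villringer~\cite{NV} proved nonlinear instability of fluid states, and Coti Zelati {\it et al.}~\cite{CSV} constructed a smooth steady fast kinematic dynamo. These results do not establish coexisting weak and strong branches of the full magnetohydrodynamic (MHD) equations.

Here we prove such coexistence for forces close to the TG force. Compared with Refs.~\cite{YVW,VY}, the value of $Pm$, the number of branches, their energy contrast and the width of the hysteresis range are all arbitrary. In exchange, the TG wavenumber is large and the force contains a small helical admixture, which is essential to the mechanism.

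The quenching law for a single wave is classical, and so is the use of energy minus magnetic helicity to measure the distance from a Beltrami field~\cite{Woltjer}. Beltrami fields above equipartition are familiar from helically forced simulations~\cite{Brandenburg}. We add two ingredients. The first is a ladder of vortices whose $\alpha$-effect is a prescribed function of the logarithm of the field strength, while its mean stress stays negligible. The second is an averaging lemma that holds for weak solutions, and for fields strong enough to quench the vortices.

Section~\ref{method} sets up the equations and the forcing. In Section~\ref{branches} we state the result and deduce it from two balance laws, which are proved in Section~\ref{route}. Section~\ref{concl} contains our conclusions.

\section{\label{method}Analytical Methodology}

We work in the periodic box $(\mathbb R/2\pi\mathbb Z)^3$ with unit density and unit magnetic diffusivity, so that $\nu=Pm$:
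\begin{align}
\partial_t u+u\cdot\nabla u&=-\nabla p+(\curl B)\times B+\nu\Delta u+F,\label{mhd1}\\
\partial_t B&=\curl(u\times B)+\Delta B,\qquad \dv u=\dv B=0.\label{mhd2}
\end{align}
Both fields have zero mean. The product $\ip{\cdot,\cdot}$ and the norm $\|\cdot\|$ are those of $L^2$ with normalized volume, and $P$ is the projection onto solenoidal fields. We put $E^u=\|u\|^2/2$ and $E^b=\|B\|^2/2$.

By a \emph{solution} we mean a Leray-Hopf solution. It is weakly continuous in $L^2$, lies in $L^2_{\rm loc}H^1$, and obeys the energy inequality starting from $t=0$ and from almost every later time. We call these starting times \emph{admissible}. Such solutions exist globally for all $L^2$ data~\cite{ST}. Uniqueness and smoothness will not be needed.

Write $B=\sum_\sigma B_\sigma$ with $\curl B_\sigma=\sigma B_\sigma$, where $\sigma=\pm1,\pm\sqrt2,\dots$. The magnetic helicity is $H=\ip{\curl^{-1}B,B}=\sum\sigma^{-1}\|B_\sigma\|^2$. Every solution satisfies
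\begin{equation}
dH/dt=-2\ip{B,\curl B},\label{hel}
\end{equation}
because $\partial_t\curl^{-1}B=P(u\times B)-\curl B$ lies in $L^2_{\rm loc}H^{-1}$ and can be paired with $B$.

The TG vortex and its helical versions are
\begin{align}
g(y)&=(\sin y_1\cos y_2\cos y_3,\ -\cos y_1\sin y_2\cos y_3,\ 0),\\
\Theta[\kappa,\alpha,\chi](y)&=\big(6\sqrt3\,\kappa\alpha/\chi\big)^{1/2}\big(g-3^{-1/2}\chi\curl g\big)(\kappa y).
\end{align}
Here $\kappa$ is a positive integer, $0<|\chi|\le1$ and $\alpha/\chi\ge0$. The normalization makes $\alpha$ the kinematic $\alpha$-coefficient of the vortex.

Let $\Gamma:[0,2]\to(0,\infty)$ be any Lipschitz function; it will be the bifurcation curve. Put $a=\Gamma^{-2}$. For a positive integer $K$ let $\alpha_j=a((j-1)/K)-a(j/K)$, $1\le j\le 2K$, and choose $\chi_j=\pm1$ with $\alpha_j\chi_j\ge0$. Define a coarse and a fine ladder of vortices by
\begin{equation}
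v_c=\sum_{j=1}^K\Theta[2^j,\alpha_j,\chi_j],\qquad
v_f=\sum_{j=1}^K\Theta[2^j,\alpha_{K+j},\chi_{K+j}]+\Theta[4^K,a(2),1/K].
\end{equation}
We call the last term the main vortex. For integers $n$ and $N>2^Kn$, set
\begin{equation}
v(x)=n^{1/2}v_c(nx)+N^{1/2}v_f(Nx),\qquad F=F_\mu=-\nu\mu\Delta v+\mu^2P(v\cdot\nabla v).\label{force}
\end{equation}
The force is a steady trigonometric polynomial, and the \emph{fluid state} $(\mu v,0)$ is an exact solution. The control parameter $\mu$ is proportional to the magnetic Reynolds number of this state. The leading part of $F_\mu$ is the TG force $F_0\,g(k_0x)$, where
\begin{equation}
k_0=4^KN,\qquad F_0=3\nu\mu k_0^2\big(6\sqrt3\,Ka(2)k_0\big)^{1/2}.
\end{equation}

We write $w=(u-\mu v,B)$ for the departure from the fluid state. Amplitudes are labelled by a logarithmic \emph{level} $s$:
\begin{equation}
M(s)=n\,2^{Ks}\quad(0\le s<1),\qquad M(s)=N\,2^{K(s-1)}\quad(1\le s\le2).
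\end{equation}
The level of $R=M(s)$ is $s$. Amplitudes $0<R\le n$ are assigned level $0$.

\section{\label{branches}Bifurcation analysis \& coexisting weak and strong branches}

\begin{theorem}\label{main}
Let $\Gamma$ be as above and let $0<\varepsilon\le1/4$. One can choose $K,n,N$ so that the following statements hold for all $Pm\in[\varepsilon,1/\varepsilon]$ and $0<\mu\le2\max\Gamma$.

(a) The force is nearly Taylor-Green: $\sup_x|F_\mu(x)-F_0\,g(k_0x)|\le\varepsilon F_0$.

(b) If $\mu\le(1-\varepsilon)\Gamma(0)$, every solution with $\|w(0)\|\le n/2$ satisfies $\|w(t)\|\le Ce^{-t/C}\|w(0)\|$. The fluid state is unstable for some $\mu<(1+\varepsilon)\Gamma(0)$.

(c) Let $s_1<s_2$ lie both in $[0,1)$ (weak case) or both in $[1,2]$ (strong case), and let
\begin{equation}
(1+\varepsilon)\Gamma(s_1)\le\mu\le(1-\varepsilon)\Gamma(s_2).\label{rise}
\end{equation}
There is a nonempty $L^2$-open set of initial data from which every solution obeys
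\begin{equation}
M(s_1)<\|B(t)\|<M(s_2)\qquad\text{for all }t\ge0.
\end{equation}
At all times $E^b/E^u\le\varepsilon$ in the weak case, and $E^b/E^u\ge1/\varepsilon$ in the strong case.
\end{theorem}

We use the word \emph{branch} for the family of trapped states in (c) as $\mu$ varies. On a strictly rising part of $\Gamma$, the levels $s_1$ and $s_2$ may be taken close together when $\varepsilon$ is small. In this sense the branches follow the curve $\mu=\Gamma(s)$.

\begin{corollary}
Fix any $Pm>0$, any integer $p\ge1$, any $\mu_1>1$ and any $\varepsilon>0$. There is a family $F_\mu$ satisfying (a) such that, for every $\mu\in[1,\mu_1]$, an exponentially stable fluid state coexists with $p$ weak and $p$ strong branches. These occupy $2p$ disjoint ranges of magnetic energy.
\end{corollary}

\begin{proof}
Decrease $\varepsilon$ until $\varepsilon\le\min(1/4,Pm,1/Pm)$. Take $\Gamma$ piecewise linear with $\Gamma(0)=2\mu_1$, rising from $1/2$ to $2\mu_1$ on $p$ disjoint closed intervals in $(0,1)$ and on $p$ more in $(1,2)$.
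\end{proof}

Theorem~\ref{main} rests on the next statement. It says that at level $s$ the energy and the helicity evolve as if there were a constant $\alpha$-effect equal to $\mu^2a(s)$.

\begin{proposition}\label{balance}
Fix $\Gamma,\varepsilon$ and $\gamma,T_0>0$. Take $K$ sufficiently large, then $n$, then $N$. Let $Pm$ and $\mu$ be as in Theorem~\ref{main}, let $R$ have level $s$, and put $\alpha=\mu^2a(s)$. If a solution has $\|w\|\le R$ on $[0,T]$ with $T\le T_0$, there is a solenoidal zero-mean pair $W=(U,B)$ such that, for $0\le t\le T$, we have $\|W(t)-w(t)\|\le\gamma R$ and
\begin{gather}
\tfrac12\|W\|^2\Big|_0^t\le-\int_0^t\Big(\nu\|\nabla U\|^2+\sum_\sigma\sigma(\sigma-\alpha)\|B_\sigma\|^2\Big)+\gamma R^2,\label{balE}\\
\Big|\tfrac12H(W)\Big|_0^t-\int_0^t\sum_\sigma(\alpha-\sigma)\|B_\sigma\|^2\Big|\le\gamma R^2.\label{balH}
\end{gather}
\end{proposition}

For the rest of this section, $T_0=1+2/\varepsilon$, $d=1/(32T_0)$, and $C$ depends only on $\varepsilon$ and $\Gamma$. For a pair $W=(U,B)$ define
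\begin{equation}
X=\|W\|^2-H=\|U\|^2+\sum_\sigma(1-\sigma^{-1})\|B_\sigma\|^2\ge0.
\end{equation}
It vanishes exactly when $U=0$ and $\curl B=B$. The symbols $X(t)$ and $H(t)$ refer to $w(t)$.

\begin{lemma}\label{step}
Take $\xi\in(0,\varepsilon/12]$ sufficiently small, and then $\gamma$ sufficiently small in Proposition~\ref{balance}. Suppose that $X(0)\le\xi H(0)$, that $R=2H(0)^{1/2}$ has level $s$, and that $\alpha=\mu^2a(s)$ satisfies $|\alpha-1|\le d$. Then
\begin{equation}
|H(t)-H(0)|\le H(0)/3,\qquad X(t)\le2\xi H(0)\qquad(0\le t\le T_0).\label{stay}
\end{equation}
There is an admissible $t_1\in[1,T_0]$ with $X(t_1)\le\xi H(t_1)$. If moreover $\pm(\alpha-1)\ge d/2$, then $\pm(H(t_1)-H(0))\ge dH(0)/2$.
\end{lemma}

\begin{proof}
First work on an interval $[0,T]\subset[0,T_0]$ on which $\|w\|\le R$. Subtracting the two balances gives
\[
X(W)\Big|_0^t+2\int_0^t\mathcal D\le4\gamma R^2,\qquad
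\mathcal D=\nu\|\nabla U\|^2+\sum_\sigma(\sigma-1)(\sigma-\alpha)\|B_\sigma\|^2 .
\]
For $\sigma\ne1$ we have $\sigma(\sigma-\alpha)\ge1/4$, so $\mathcal D\ge\varepsilon X(W)$. Also
\[
\Big|(\alpha-\sigma)-\frac{\alpha-1}{\sigma}\Big|=\Big|\frac{(\sigma-1)(\alpha-1-\sigma)}{\sigma}\Big|\le10(\sigma-1)(\sigma-\alpha).
\]
Hence the integrand in (\ref{balH}) differs from $(\alpha-1)H(W)$ by at most $10\mathcal D$. Replacing $W$ by $w$ changes $H$ and $X$ by $O(\gamma R^2)$. Therefore
\begin{gather}
X(t)+2\varepsilon\int_0^tX\le(\xi+C\gamma)H(0)\le2\xi H(0),\label{Xineq}\\
\Big|H(t)-H(0)-2(\alpha-1)\int_0^tH\Big|\le C(\xi+\gamma)H(0).\label{Hineq}
\end{gather}
Since $|H|\le4H(0)$, the integral term in (\ref{Hineq}) is at most $H(0)/4$ in modulus. This proves (\ref{stay}) on $[0,T]$, and so $\|w\|^2=H+X\le R^2/2$ there.

The energy inequality gives $\|w(t)\|\le e^{c(t-t_0)}\|w(t_0)\|$ from every admissible $t_0$, with $c$ depending on $\mu v$. Thus the bound $\|w\|\le R$ holds initially, and the improved bound lets it be continued to $[0,T_0]$.

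By (\ref{Xineq}) the mean of $X$ over $[1,T_0]$ is at most $\xi H(0)/2$. This provides $t_1$. Finally $\int_0^{t_1}H\ge2H(0)/3$, and (\ref{Hineq}) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Relative to $F_0$, the helical part of the main vortex and the rest of the fine ladder contribute $O(1/K)$ to $-\nu\mu\Delta v$. For fixed $K$ and $n$, the coarse ladder and the quadratic term of (\ref{force}) contribute $O(N^{-1/2})$.

(b) Let $R=2\|w(0)\|\in(0,n]$. Then $\alpha\le1-\varepsilon$, so $\sigma(\sigma-\alpha)\ge\varepsilon$ for all $\sigma$. From (\ref{balE}) and the same continuation argument,
\[
\|w(t)\|^2+2\varepsilon\int_0^t\|w\|^2\le2\|w(0)\|^2\qquad(0\le t\le T_0).
\]
Hence $\|w(t_1)\|^2\le\|w(0)\|^2/2$ at an admissible $t_1\in[1,T_0]$, and we iterate.

For the instability take $\mu^2a(0)=1+d$ and arbitrarily small nonzero data with $X(0)=0$. Each application of Lemma~\ref{step} multiplies $H$ by at least $1+d/2$, until $\|B\|\ge H^{1/2}>n/2$.

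(c) Put $\alpha(s)=\mu^2a(s)$. Let $L$ be a Lipschitz constant for $\alpha$, valid for all allowed $\mu$, and require $K\ge2L/d$. By (\ref{rise}), $\alpha(s_1)\ge1+2d$ and $\alpha(s_2)\le1-2d$. Let $s_+$ be the first point after $s_1$ where $\alpha=1-d$, and let $s_-$ be the last point before $s_+$ where $\alpha=1+d$. Then $|\alpha-1|\le d$ on $[s_-,s_+]$, and the points $s_1<s_-<s_+<s_2$ are at least $2/K$ apart. The set
\[
\Omega=\{w:\ X<\xi H,\quad M(s_-)<2H^{1/2}<M(s_+)\}
\]
is open. It contains states with $u=\mu v$ and $B$ proportional to $(\sin x_3,\cos x_3,0)$.

Start in $\Omega$ and apply Lemma~\ref{step} repeatedly, restarting each time at $t_1$. The condition $X\le\xi H$ is restored at each step, and the level of $R=2H^{1/2}$ changes by less than $1/K$. Within $1/K$ of $s_-$ we have $\alpha\ge1+d/2$, so the level rises. Within $1/K$ of $s_+$ it falls. At the restart times it therefore stays in $[s_-,s_+]$.

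Each step lasts at least one time unit, so the steps cover all $t\ge0$. During a step, (\ref{stay}) gives $R^2/6\le H\le\|B\|^2\le R^2$. Since $M(s_1)\le M(s_-)/4$, the bounds on $\|B\|$ follow.

In the weak case $\|w\|\le2^Kn$, while $\|\mu v\|\ge N^{1/2}/C$. Thus $E^b/E^u\le\varepsilon$ for large $N$. In the strong case $\|B\|\ge N$ and $\|u-\mu v\|^2\le X\le3\xi\|B\|^2$. Thus $E^u/E^b\le6\xi+C_{K,n}/N\le\varepsilon$.
\end{proof}

\section{\label{route}Route to the balance laws}

For pairs $w=(u,B)$ and $z=(u_1,B_1)$ define
\[
Q_j(w,z)=(u_ju_1-B_jB_1,\ u_jB_1-B_ju_1),\qquad \dv Q=\partial_jQ_j,\qquad D={\rm diag}(\nu,1),
\]
where $u_j,B_j$ are Cartesian components of $u,B$, and $u_1,B_1$ in the second factors are the two vectors forming $z$. If $w$ is solenoidal, then
\begin{equation}
\ip{Q(w,z),\nabla z_*}=-\ip{Q(w,z_*),\nabla z}.\label{skew}
\end{equation}
A \emph{flux} is a function of $x$ and $Y=(U,B)\in\mathbb R^6$ of the form $G_j=(\Pi e_j,\ \mathcal E\times e_j)$, with a stress $\Pi$ and an electromotive force $\mathcal E$. Thus $-\dv G=(-\dv\Pi,\curl\mathcal E)$. For a velocity field $V$, identified with the pair $(V,0)$, the flux $L_V(Y)=Q(V,Y)+Q(Y,V)$ has $\mathcal E=V\times B$.

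Equations are understood modulo gradients. We write $\|\cdot\|_T$ for the $L^2$ norm over $[0,T]$ and the box. For zero-mean $f$ we use the standard interpolation inequality
\begin{equation}
\big\||f|^{5/3}\big\|_T\le C\sup_t\|f\|^{2/3}\,\|\nabla f\|_T.\label{interp}
\end{equation}

\subsection{Quenching of a ladder of vortices}

In this subsection and the next, $v(y)$ denotes any solenoidal trigonometric polynomial of zero mean, and a bar over a function of $y$ denotes its average. For constant $Y=(U,B)$ let $\mathcal L_Y=-D\Delta_y+\dv_yQ(Y,\cdot)$. The linear response to the force $-\nu\Delta v$, and its mean flux, are
\begin{equation}
z^0=(u^0,b^0)=\mathcal L_Y^{-1}(-D\Delta v),\qquad G_v(Y)=\overline{Q(z^0,z^0)-Q(v,v)}.
\end{equation}
Put $\omega=k\cdot U$, $\beta=k\cdot B$ and $\Delta_k=(\nu|k|^2+i\omega)(|k|^2+i\omega)+\beta^2$. The Fourier coefficients of $z^0$ are
\[
u^0_k=\nu|k|^2(|k|^2+i\omega)v_k/\Delta_k,\qquad b^0_k=i\nu|k|^2\beta v_k/\Delta_k .
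\]
Pairing $k$ with $-k$, we find the classical quenched form (cf.~\cite{GS})
\begin{gather}
\mathcal E_v=\sum_k i\,v_k^*\times v_k\,\frac{q_k\beta}{|k|^2},\qquad
\Pi_v=\sum_kv_k\otimes v_k^*\Big[q_k\Big(1+\frac{\omega^2-\beta^2}{|k|^4}\Big)-1\Big],\label{flux}\\
\frac1{q_k}=\frac{|\Delta_k|^2}{\nu^2|k|^8}=1+\frac{2\beta^2}{\nu|k|^4}+\frac{(1+\nu^2)\omega^2}{\nu^2|k|^4}+\frac{(\beta^2-\omega^2)^2}{\nu^2|k|^8}.\notag
\end{gather}
With $\hat k=k/|k|$ it follows, for every $Y$, that
\begin{equation}
q_k|\hat k\cdot B|\le C|k|,\qquad 0\le1-q_k\le C\min(1,|Y|^2/|k|^2).\label{qbounds}
\end{equation}
The modulus of the square bracket in (\ref{flux}) also obeys the second bound. Multiplying $-\Delta b^0+U\cdot\nabla b^0=\curl(u^0\times B)$ by $\curl^{-1}b^0$ and averaging gives Keinigs' relation~\cite{Keinigs},
\begin{equation}
\overline{b^0\cdot\curl b^0}=-\mathcal E_v\cdot B.\label{kein}
\end{equation}

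\begin{lemma}\label{ladder}
Let $0<m\le2^K$ and $s=\max(0,\log_2m)/K$. The mean fluxes of $\mu v_c$ and $\mu v_f$ satisfy
\[
|\Pi(Y)|+|\mathcal E(Y)-\alpha B|\le\frac CK\big(m+m^{-2/3}|Y|^{5/3}\big),
\]
with $\alpha=\mu^2(a(s)-a(1))$ and $\alpha=\mu^2a(1+s)$ respectively. The constant depends only on $\varepsilon$ and $\Gamma$.
\end{lemma}

\begin{proof}
The fluxes are proportional to $\mu^2$, so take $\mu=1$. The Fourier coefficients of $g$ are $(k_1,-k_2,0)/(8i)$ for $k\in\{\pm1\}^3$. Hence $\Theta[\kappa,\alpha,\chi]$ has $i\,v_k^*\times v_k=\frac38\alpha k$, and
\begin{equation}
\mathcal E=\frac{3\alpha}8\sum_{k\in\{\pm\kappa\}^3}q_k\,\hat k(\hat k\cdot B).\label{emf}
\end{equation}
This equals $\alpha B$ if all $q_k$ are replaced by $1$. Different vortices have disjoint spectra, so their fluxes add. Note that $|\alpha_j|\le C/K$.

For the vortices with $\kappa=2^j$, replace $q_k$ by $0$ if $2^j\le m$ and by $1$ otherwise. By (\ref{qbounds}) the error in $\mathcal E$ is at most
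\[
\frac CK\sum_{2^j\le m}2^j+\frac CK\sum_{2^j>m}|Y|\Big(\frac{|Y|}{2^j}\Big)^{2/3}\le\frac CK\big(m+m^{-2/3}|Y|^{5/3}\big).
\]
Their stress is at most $(C/K)\sum_j2^j\min(1,|Y|^2/4^j)\le C|Y|/K$, and $|Y|\le m+m^{-2/3}|Y|^{5/3}$.

For the main vortex replace $q_k$ by $1$. Both the resulting error and its stress are at most
\[
CK4^{-2K/3}|Y|^{5/3}\le CK2^{-2K/3}m^{-2/3}|Y|^{5/3},
\]
and $K2^{-2K/3}\le C/K$. The retained coefficients telescope to the stated $\alpha$, up to $O(1/K)$.
\end{proof}

\subsection{Averaging of weak solutions}

We shall average twice, so we need a class of fields that is preserved by averaging. Let $W=(U,B)$ be solenoidal, of zero mean, weakly continuous in $L^2$, and in $L^2(0,T;H^1)$. We call $W$ a \emph{$\delta$-solution of size $R$} for the flux $G$ if $\|W\|\le R$ and, on $[0,T]$,
\begin{gather}
\partial_tW+\dv[Q(W,W)+G(W)-D\nabla W]=h,\qquad\|h\|_{L^2H^{-3}}\le\delta R,\label{A}\\
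\tfrac12\|W\|^2\Big|_0^t\le\int_0^t\ip{G(W)-D\nabla W,\nabla W}+\delta R^2,\label{B}\\
\Big|\tfrac12H(W)\Big|_0^t-\int_0^t\ip{\mathcal E(W)-\curl B,B}\Big|\le\delta R^2.\label{C}
\end{gather}
The departure $w$ of a Leray-Hopf solution from the fluid state $V$ is a $0$-solution for $L_V$. Indeed, (\ref{B}) follows from the energy inequality and the equation tested with $V$, and (\ref{C}) is (\ref{hel}).

\begin{lemma}\label{average}
Fix $v(y)$, numbers $R_0,T_0$, and a flux $G_0$ that is linear in $Y$ with smooth coefficients. Put $V_N=N^{1/2}v(Nx)$. There are constants $C$ and $C_N$ such that the following holds for large $N$. Let $w$ be a $\delta$-solution of size $R\le R_0N$ for $G_0+L_{V_N}$, with $T\le T_0$ and $C_N\delta\le1$. Then there is a $\delta_1$-solution $W$ of size $2R$ for $G_0+NG_v(\cdot/N)$, with
\[
\delta_1=CN^{-1/80}+C_N\delta,\qquad\sup_t\|W-w\|\le CN^{-1/2}R,\qquad\|\nabla W\|_T\le CR .
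\]
The constants are uniform for $\nu\in[\varepsilon,1/\varepsilon]$ and for bounded multiples of $v$ and $G_0$.
\end{lemma}

\begin{proof}
Divide $w$, $h$ and $R$ by $N$, keeping the same names. Put $\theta=N^{-1/2}$ and $V=\theta v(Nx)$. Now $R\le R_0$ and
\begin{equation}
\partial_tw+\dv\big[NQ(w+V,w+V)-NQ(V,V)+G_0(w)-D\nabla w\big]=h.\label{scaled}
\end{equation}
We subtract from $w$ an oscillating corrector built from its local mean. A weak solution may concentrate, so the corrector is cut off at large amplitude and smoothed in time. The wavenumber, amplitude and time scales for this are
\[
\ell=N^{13/25},\qquad\Lambda=N^{2/5},\qquad\tau=N^{-23/10}.
\]

\emph{Step 1: the cell problem.} On the mode $k$, the Hermitian part of $\mathcal L_Y$ is $D|k|^2$. Thus $\mathcal L_Y^{-1}$ and its first $Y$-derivatives gain two derivatives, uniformly in $Y\in\mathbb R^6$. For small $\theta$, the contraction principle in $H^{10}_y$ solves
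\[
z=z^0-\theta\mathcal L_Y^{-1}P\dv_y[Q(z,z)-Q(v,v)].
\]
In that space $z$ and $\partial_Yz$ are uniformly bounded, $z(y;0)=v(y)$, and $z-z^0=O(\theta|Y|)$. The tensor
\[
S(y;Y)=\theta^{-1}[Q(Y,z)-D\nabla_y(z-v)]+Q(z,z)-Q(v,v)
\]
has mean $\bar S=G_v(Y)+O(\theta|Y|)$, and $\dv_yS=\nabla_y\pi$ for a zero-mean pressure $\pi$ in each of the two blocks. So $f=S-\bar S-\pi I$ has zero mean and zero divergence. As usual in homogenization~\cite{JKO}, we set $\Sigma_{ji}=\Delta_y^{-1}(\partial_if_j-\partial_jf_i)$ and obtain
\begin{equation}
S_j=\bar S_j+\pi e_j+\partial_{y_i}\Sigma_{ji},\qquad\Sigma_{ji}=-\Sigma_{ij}.\label{fluxcorr}
\end{equation}

Let $0\le\zeta(Y)\le1$ be a smooth cutoff, equal to $1$ for $|Y|\le\Lambda$ and to $0$ for $|Y|\ge2\Lambda$, with $|\partial_Y\zeta|\le C/\Lambda$. Then $|\partial_Y(\zeta\Sigma)|\le C\Lambda/\theta$. Put $\tilde z=\zeta z$.

\emph{Step 2: the corrector.} Let $J_\ell$ be a standard smooth Fourier cutoff, equal to $1$ for $|k|\le\ell$ and to $0$ for $|k|\ge2\ell$. From now on $Y=J_\ell w$, extended evenly and $2T$-periodically in time. For $(x',t')\in[-1,1]^4$ put $Y'=Y(x-x'/N,t-\tau t')$. For a function of $(y;Y)$, a prime denotes its value at $(Nx;Y')$; the fast variable is not shifted.

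Let $\av{\cdot}$ be the average over $(x',t')$ with a fixed smooth probability density supported inside the cube. In upper bounds the same symbol denotes the uniform average. Define
\[
\psi=\frac\theta N\av{(\curl_y^{-1}(\tilde z-v))'},\qquad\varphi=\curl\psi,\qquad W=w-\varphi,
\]
with the curl acting on each block.

A derivative with respect to the slow variables can act on $Y'$. Alternatively it can be moved onto the density, at a cost $N$ in space or $1/\tau$ in time. Since $\tilde z-v=O(\min(1,|Y|))$, this gives
\begin{gather}
|\psi|\le C\theta/N,\qquad|\varphi|\le C\theta,\qquad\|\nabla^i\psi(t)\|\le C\theta N^{i-1}R\quad(0\le i\le4),\label{phi1}\\
\varphi+V=\theta\av{\tilde z'}+r,\qquad|r|\le C\theta\min\big(N^{-1}\av{|\nabla Y'|},\ \av{1_{|Y'|\le2\Lambda}}\big),\label{phi2}\\
\nabla\varphi=\theta^{-1}\av{(\nabla_y(\tilde z-v))'}+O(\theta\av{|\nabla Y'|}),\label{phi3}\\
|\partial_t\psi|\le CN^{-3/2}\min\big(\tau^{-1},\av{|\partial_tY'|}\big).\label{phi4}
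\end{gather}
The indicator appears in (\ref{phi2}) because $v$ has no slow dependence and $\tilde z=0$ for $|Y|>2\Lambda$. By (\ref{phi1}), $\|W-w\|\le C\theta R$.

\emph{Step 3: the slow field.} Let $Z=R+\|\nabla W\|_T$, which is finite. Since $Y=J_\ell W+J_\ell\curl\psi$ and $\ell^2\theta/N\le1$,
\[
\|\nabla Y\|_T\le CZ,\qquad\|W-Y\|_T\le CZ/\ell .
\]
By (\ref{scaled}), $\partial_tY=f_1+f_2$ with $f_1=-NPJ_\ell\dv Q(W,W)$. The other quadratic terms in the bracket have $L^2$ norm at most $CN\theta R\le C\ell R$. Taking $C_N\ge\ell$ to control $h$, we get $\|f_2\|_T\le C\ell^2R$. Bernstein's inequality from $L^1$ to $L^2$, and then H\"older's inequality with (\ref{interp}), give
\begin{equation}
\|f_1\|_T\le CN\ell^{3/2}RZ,\qquad\iint|f_1|^{5/4}\le CN^{5/4}R^{1/2}Z^2.\label{f1}
\end{equation}
As $\tau N\ell^{3/2}=1/\ell$, we have, uniformly in the shift,
\begin{equation}
\|Y-Y'\|_T+\|W-Y'\|_T\le CZ/\ell.\label{shift}
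\end{equation}
For $b_1,b_2\ge0$ we have $\min(\tau^{-1},b_1+b_2)^2\le C(\tau^{-3/4}b_1^{5/4}+b_2^2)$. So (\ref{phi4}), (\ref{f1}) and Jensen's inequality yield
\begin{equation}
\|\partial_t\psi\|_T^2\le CN^{-3}(\tau^{-3/4}N^{5/4}+\ell^4)Z^2\le CN^{-1/40}Z^2.\label{dt}
\end{equation}

\emph{Step 4: the residual.} Equation (\ref{scaled}) reads
\begin{gather*}
\partial_tW+\partial_t\varphi+\dv[NQ(w+V,W)+G_0(w)-D\nabla W+\mathcal S]=h,\\
\mathcal S=NQ(w+V,\varphi+V)-NQ(V,V)-D\nabla\varphi .
\end{gather*}
The mismatch
\[
\rho=w+V-Y'-\theta\tilde z'=(W-Y')+\theta(\av{\tilde z'}-\tilde z')+r
\]
has $\|\rho\|_T\le CZ/\ell$ for every shift, by (\ref{phi2}) and (\ref{shift}). We claim that
\begin{equation}
\big|\mathcal S-\av{(\zeta S)'}\big|\le C\av{\theta^{-1}|\rho|+\theta\Lambda|\nabla Y'|+\theta^{-1}1_{|Y'|>\Lambda}}.\label{resid}
\end{equation}
Indeed, by (\ref{phi2}),
\[
NQ(w+V,\varphi+V)=\theta^{-1}\av{Q(Y'+\theta\tilde z'+\rho,\tilde z')}+NQ(w+V,r).
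\]
Where $|w+V|\le6\Lambda$, the first bound on $r$ makes the last term $O(\theta\Lambda\av{|\nabla Y'|})$. Elsewhere $|w+V|\le2|\rho|$ whenever $|Y'|\le2\Lambda$, so the second bound makes it $O(\theta^{-1}\av{|\rho|})$. After inserting (\ref{phi3}) and dropping these errors and the term containing $\rho$, we are left with the formula for $S$ with $\tilde z$ in place of $z$. This differs from $\zeta S$ by $O(\theta^{-1}1_{|Y|>\Lambda})$, which proves (\ref{resid}).

By (\ref{interp}), the space-time set $\{|Y|>\Lambda\}$ has measure at most $C\Lambda^{-10/3}Z^2$. So the right side of (\ref{resid}) has norm at most $C(N^{-1/50}+N^{-1/10}+N^{-1/6})Z$.

Now insert (\ref{fluxcorr}). The pressure contributes a gradient, and
\[
\av{(\zeta\,\partial_{y_i}\Sigma_{ji})'}=N^{-1}\partial_{x_i}\av{(\zeta\Sigma_{ji})'}+O(\theta\Lambda\av{|\nabla Y'|}).
\]
The first term on the right has zero divergence, by antisymmetry. Since $G_v$ is bounded and Lipschitz,
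\[
|(\zeta\bar S)'-G_v(W)|\le C|W-Y'|+C(\theta+\Lambda^{-1})|Y'|.
\]
Combining these facts with (\ref{dt}), and writing $G=G_0+G_v$, we obtain
\begin{equation}
\partial_t\varphi+\dv[\mathcal S+G_0(w)]=\dv[G(W)+e],\qquad\|e\|_T\le CN^{-1/80}Z.\label{closure}
\end{equation}

\emph{Step 5: energy and equation.} Expand $\|W\|^2=\|w\|^2-2\ip{w,\varphi}+\|\varphi\|^2$. Use (\ref{B}) for the first term, and test (\ref{scaled}) with the smooth field $\varphi$ for the second. By (\ref{skew}), $-\ip{Q(w,w),\nabla\varphi}=\ip{Q(w,\varphi),\nabla W}$ and $\ip{Q(V,W),\nabla W}=0$. Hence
\[
\tfrac12\|W\|^2\Big|_0^t\le\int_0^t\Big(\ip{\mathcal S+G_0(w)-D\nabla W,\nabla W}-\ip{\partial_t\varphi,W}-\ip{h,\varphi}\Big)+\delta R^2 .
\]
By (\ref{closure}) and (\ref{phi1}), the right side is at most
\[
\int_0^t\ip{G(W)+e-D\nabla W,\nabla W}+C_N\delta R^2 .
\]
Taking $t=T$ gives $Z^2\le CR^2+CRZ+CN^{-1/80}Z^2$. Thus $Z\le CR$ for large $N$, and (\ref{B}) holds for $W$.

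The error in (\ref{A}) for $W$ is $h-\dv e-N\dv Q(\varphi+V,W)$. The field $\varphi+V$ is the curl of a field bounded by $C\theta/N$. One integration by parts therefore bounds the last term by $C\theta R$ in $L^2H^{-3}$.

\emph{Step 6: helicity.} Let $\varphi_B$ and $\tilde b$ be the magnetic blocks of $\varphi$ and $\tilde z$. The flux $L_V$ does not contribute to (\ref{C}). Substituting $w=W+\varphi$ in (\ref{C}) produces errors $O(\theta R^2)$ and one further term, $-\int_0^t\ip{\varphi_B,\curl\varphi_B}$.

Put $m(y;Y)=\tilde b\cdot\curl_y\tilde b$. By (\ref{phi2}), (\ref{phi3}) and (\ref{shift}),
\[
\int_0^t\ip{\varphi_B,\curl\varphi_B}=\int_0^t\ip{m(Nx;Y),1}+O(R^2/\ell).
\]
We can write $m-\bar m=\dv_ym_1$ with $|\partial_Ym_1|\le C|Y|$. After integration by parts this oscillating part contributes $O(R^2/N)$. By (\ref{kein}), for every $Y=(U,B)\in\mathbb R^6$,
\[
\bar m(Y)=-\mathcal E_v(Y)\cdot B+O\big((\theta+\Lambda^{-2})|Y|^2\big).
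\]
Replacing $Y(x,t)$ by $W(x,t)$ costs $O(R^2/\ell)$. The further term thus supplies the contribution of $\mathcal E_v$ to (\ref{C}) for $W$. Undoing the scaling completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{balance}}

Put $V_c=\mu n^{1/2}v_c(nx)$. Apply Lemma~\ref{average} to $w$ with the flow $\mu v_f$, with $G_0=L_{V_c}$, $R_0=2^K$ and $\delta=0$. We obtain a $\delta_1$-solution $W_1$ for $L_{V_c}+NG_{\mu v_f}(\cdot/N)$. Here $\delta_1\to0$ as $N\to\infty$ with $K$ and $n$ fixed.

\emph{Strong levels, $N\le R\le2^KN$.} The flux $L_{V_c}$ does not enter (\ref{C}). By (\ref{skew}), its contribution to (\ref{B}) is $-\int_0^t\ip{Q(W_1,W_1),\nabla V_c}$. Test (\ref{A}) with $V_c$. This integral is then the only term that is not bounded linearly in $R$, so it is itself at most $C_{K,n}R\le C_{K,n}R^2/N$ in modulus. We may therefore drop $L_{V_c}$ from (\ref{B}). Take $W=W_1$, and use Lemma~\ref{ladder} with $m=R/N$.

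\emph{Weak levels, $0<R<2^Kn$.} Let $G_1$ be the linear flux with $\Pi=0$ and $\mathcal E=\mu^2a(1)B$. By (\ref{flux}), (\ref{qbounds}) and (\ref{emf}),
\[
|NG_{\mu v_f}(Y/N)-G_1(Y)|\le C_KN^{-2/3}|Y|^{5/3}.
\]
In view of (\ref{interp}), $W_1$ is then a $\delta_2$-solution for $G_1+L_{V_c}$, where $\delta_2\to0$ as $N\to\infty$. Apply Lemma~\ref{average} again, with $n$ in place of $N$, the flow $\mu v_c$, $G_0=G_1$ and $R_0=2^{K+1}$. It gives a $\delta_3$-solution $W$ for $G_1+nG_{\mu v_c}(\cdot/n)$, with $\delta_3=C_Kn^{-1/80}+C_{K,n}\delta_2$. Use Lemma~\ref{ladder} with $m=R/n$.

In both cases $\|W\|\le4R$, and $W$ satisfies (\ref{B}) and (\ref{C}) for a flux with
\[
\|\Pi(W)\|_T+\|\mathcal E(W)-\alpha B\|_T\le\frac CK\big(R+\|\nabla W\|_T\big),\qquad\alpha=\mu^2a(s).
\]
Here we used (\ref{interp}), and $C$ is independent of $K$, $n$ and $N$. For fixed $K$, the accuracy $\delta$ and the ratio $\sup_t\|W-w\|/R$ can be made arbitrarily small by choosing $n$ and then $N$.

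For large $K$, inequality (\ref{B}) now gives $\|\nabla W\|_T\le CR$ with $C$ independent of $K$. Replacing $(\Pi,\mathcal E)$ by $(0,\alpha B)$ in (\ref{B}) and (\ref{C}) therefore costs at most $CR^2/K$. This yields (\ref{balE}) and (\ref{balH}). \qed

\section{\label{concl}Conclusions and Speculations}

We have proved that subcritical weak-field and strong-field dynamos coexist in the untruncated MHD equations, in a periodic box without rotation or convection. Any number of each can coexist with the stable fluid state, over any prescribed finite range of forcing amplitudes. The mechanism is successive quenching. A growing field switches off the vortices one octave at a time, and it strengthens the dynamo whenever the vortex it removes was opposing the generation. A single flow $v$ gives the same prescribed branches for all $Pm$ in a given compact range. Within this class of forces, subcriticality is thus controlled by the helicity spectrum and does not require small $Pm$.

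The theorem does not cover the pure TG force with $k_0=2$ simulated in Ref.~\cite{YVW}. Our $k_0$ is very large, the Reynolds number of an individual vortex is small, and the electromotive force (\ref{flux}) vanishes for a pure TG vortex. We have not excluded further attractors. Nor have we determined whether the motion on a branch is steady, periodic or chaotic, so the routes to chaos observed in Ref.~\cite{YVW} remain numerical findings.

Since every Lipschitz curve $\Gamma$ can be used for any relative tolerance around the TG force, the bifurcation diagram is very sensitive to helical imperfections at large scale separation. It would be interesting to learn how much of this sensitivity survives at the moderate scale separation of simulations and experiments.

\end{document}
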